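# Equationality is not preserved by reducts and cannot be tested in one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer three questions on equational theories. The theory of free Steiner triple systems is a non-equational reduct of an equational theory. There is an ω-stable theory that is 1-equational but not equational. There is a non-equational theory with no proper cycle of types.

## 1. Introduction

A formula $\varphi(x;y)$ is an *equation* if there is no sequence $(a_i,b_i)_{i<\omega}$ with $\varphi(a_i,b_j)$ for all $i<j$ and $\neg\varphi(a_i,b_i)$ for all $i$. A complete theory is *$n$-equational* if every $\varphi(x;y)$ with $|x|=n$ is a Boolean combination of equations in $(x;y)$. It is *equational* if this holds for all $n$. This strengthening of stability is due to Srour; see [PS].

For complete types $p(x;y)$, $q(x;y)$ over $\emptyset$, write $p\to q$ if some sequence satisfies $p(a_i,b_j)$ for all $i<j$ and $q(a_i,b_i)$ for all $i$. Following [MZ], a theory is *indiscernibly acyclic* if $\to$ has no cycles other than loops. Equational theories are indiscernibly acyclic.

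**Previous results.** Hrushovski and Srour [HS] constructed a stable non-equational theory by colouring the free pseudospace. Sela [S] proved that non-abelian free groups are not equational. Müller and Sklinos [MS] simplified his proof and extended it to free products. Martin-Pizarro and Ziegler [MZ] constructed non-equational ω-stable theories whose shortest proper cycle of real types has any prescribed length. To my knowledge, the following questions have remained open.

1. Is every reduct of an equational theory equational? (Junker [J, Question 3.10]; repeated in [CM].)
2. Does 1-equationality imply equationality? (See [MS, §2] and [MZ, §2].)
3. Is there a non-equational, indiscernibly acyclic theory? ([MZ, §2].)

**Theorem A.** *The theory of free Steiner triple systems on at least three generators is not 1-equational, but it has an equational expansion by one binary relation.*

**Theorem B.** *There is a countable one-sorted ω-stable theory that is 1-equational but not 2-equational.*

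**Theorem C.** *There is a countable one-sorted superstable theory that is 1-equational and indiscernibly acyclic, but not 2-equational.*

For stable theories, equationality coincides with weak semi-equationality [CM]. So Theorem A also shows that the latter is not preserved by reducts, solving a problem of [CM]. Theorem C answers two further questions of [MZ] negatively. A formula that is constant on cycles need not be a Boolean combination of equations, and two types containing the same equations need not lie on a common cycle.

**Method.** Barbina and Casanovas [BC], following [HP], analyse free Steiner triple systems through hyperfree orderings. These record an order of construction that the structure itself forgets, and the same structure can be built in different orders. We show that remembering the parents of each element gives an equational theory, while changing the order of construction gives a cycle of types in the reduct. For Theorems B and C we reproduce this mechanism in a forest of binary trees, and add a predimension that prevents a single variable from detecting it.

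Expanding by an orientation is an idea of Evans [E], and predimensions are due to Hrushovski [H]. Proposition 3.3 follows the pattern of [MS]. Rank arguments for equationality go back to Junker and Lascar [JL].

## 2. A rank criterion

The following facts follow from Ramsey's theorem and compactness; compare [MZ, §2].

* **(A1)** $\varphi$ is an equation if and only if $\varphi\in p$ and $p\to q$ imply $\varphi\in q$.
* **(A2)** The relation $\to$ is closed, and if $p\to q$ then $p,q$ have the same restrictions to $x$ and to $y$.
* **(A3)** If $p_0\to p_1\to\cdots$ and $\varphi\in p_n$ exactly for even $n$, then $\varphi$ is not a Boolean combination of equations.

For (A3), note that each equation changes truth value at most once along the chain. By Stone duality, all formulas in $(x;y)$ are Boolean combinations of equations if equations separate the types in $(x;y)$.

We identify $S_x(b)$ with the space of types in $(x;y)$ extending $\operatorname{tp}(b)$.

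**Lemma 2.1.** *Fix $x$. Suppose that for every finite tuple $b$ there is $r:S_x(b)\to\omega\cup\{\infty\}$ such that:*

1. *at most one type has value $\infty$;*
2. *$r^{-1}(k)$ is open for each $k<\omega$;*
3. *if $p\to q$, $p\ne q$ and $r(p)<\infty$, then $r(q)<r(p)$.*

*Then every $\varphi(x;y)$ is a Boolean combination of equations.*

*Proof.* Call a clopen subset of $S_x(b)$ *good* if it is closed under $\to$. We show by induction on $k$ that for every clopen $U\subseteq r^{-1}(k)$ there is a good $D\subseteq\{r<k\}$ with $U\cup D$ good. The successors of members of $U$ that lie outside $U$ form a compact subset of $\{r<k\}$. Cover it by finitely many clopen sets $U_j\subseteq r^{-1}(k_j)$ with $k_j<k$. Take $D=\bigcup_j(U_j\cup D_j)$, with $D_j$ given by induction.

Let $p\ne q$ in $S_x(b)$, with $r(p)\le r(q)$. Then $r(p)<\infty$. Choosing $U$ to contain $p$ and omit $q$, we obtain a good set separating them, defined by some $\psi(x,b)$.

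Consider the $y$-types of arrows $p'\to q'$ with $\psi\in p'$ and $\psi\notin q'$. They form a closed set omitting $\operatorname{tp}(b)$. Choose $\theta(y)\in\operatorname{tp}(b)$ disjoint from it. By (A1), $\theta\wedge\psi$ is an equation, and it separates $p$ from $q$. Types with different restrictions to $y$ are separated by formulas in $y$ alone, which are equations. ∎

## 3. Free Steiner triple systems

We view a Steiner triple system as an algebra satisfying $uu=u$, $uv=vu$ and $u(uv)=v$. Its *blocks* are the sets $\{u,v,uv\}$ with $u\ne v$. Let $F$ be free on a countably infinite base $G$. We use two results of [BC].

* All free systems on at least three generators are elementarily equivalent [BC, §7].
* $F$ has a well-ordering in which each element is the largest member of at most one block, and $G$ consists of the elements that are largest in none [BC, Proposition 3.5].

If $w$ is the largest member of a block $\{w,u,v\}$, call $u,v$ the *parents* of $w$. Let $T^+$ be the theory of $F$ with the parent relation. We work in its monster model, where:

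* every element has zero or two parents, and infinitely many have none;
* the parent relation has no directed cycles;
* the blocks are exactly the sets consisting of an element and its two parents.

A set is *ancestral* if it is closed under parents. Let $\operatorname{anc}(a)\subseteq\operatorname{acl}(a)$ be the least ancestral set containing $a$. The description of blocks gives:

$(*)$ If $A$ is ancestral and distinct $u,v\in A$ lie in no common block contained in $A$, then $uv\notin A$ and its parents are $u,v$.

**Lemma 3.1.** *Every isomorphism of parent relations between countable ancestral sets is elementary.*

*Proof.* Such maps preserve blocks, so it suffices to show that they form a back-and-forth system. Given $f:A\to A'$ and an element $c$, put $C=A\cup\operatorname{anc}(c)$. We need an injective extension of $f$ to $C$ that sends the parents of each $w$ onto the parents of $f(w)$. By saturation it suffices to arrange this for $w$ in a finite $S\subseteq C\setminus A$, defining $f$ only on $A$, $S$ and the parents of $S$.

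Treat the new elements with parents before children. If $w\in S$ has parents $u,v$, put $f(w)=f(u)f(v)$. Send every other new element to an unused parentless element. Inductively, the image is ancestral and each block in it is the image of a block. When $w\in S$ is treated, $u,v$ lie in no block of the current domain, since their unique block contains $w$. So $(*)$ shows that $f(w)$ is new and has the required parents. ∎

**Proposition 3.2.** *$T^+$ is equational.*

*Proof.* Suppose $\alpha(x,z)$ and $\beta(y,z)$ each have boundedly many solutions $z$. We claim that $\chi=\exists z(\alpha\wedge\beta)$ is an equation. Let $(a_i,b_i)_{i\in\mathbb Z}$ be indiscernible with $\chi(a_i,b_j)$ for $i<j$. Some solution $c$ of $\beta(b_0,z)$ belongs to infinitely many of the finite sets defined by $\alpha(a_i,z)$. The size of an intersection of $n$ of these sets depends only on $n$, and is eventually constant. Hence $c$ belongs to all of them, and $\chi(a_0,b_0)$ holds.

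Now suppose $(a,b)$ and $(a',b')$ satisfy the same equations. Put $I=\operatorname{anc}(a)\cap\operatorname{anc}(b)$, and define $I'$ likewise. By the claim and compactness, there is a map $f$ on $I$ with
$$aI\equiv a'f(I),\qquad bI\equiv b'f(I).$$
In particular $f(I)\subseteq I'$. Symmetrically there is $f':I'\to I$. The injection $ff'$ preserves types over $a'$, and these types are algebraic. So $ff'$ is onto, and $f(I)=I'$.

Extend $f$ to automorphisms $\sigma,\tau$ with $\sigma(a)=a'$ and $\tau(b)=b'$. Their restrictions to $\operatorname{anc}(a)$ and $\operatorname{anc}(b)$ combine to an isomorphism $\operatorname{anc}(ab)\to\operatorname{anc}(a'b')$. By Lemma 3.1, $ab\equiv a'b'$. ∎

**Proposition 3.3.** *$\operatorname{Th}(F)$ is not 1-equational.*

*Proof.* If $u\ne v$ belong to a free base, replacing $u$ by $uv$ gives another free base, because this substitution defines an involution. Let $p$ be the common type of pairs of distinct members of a free base.

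Take distinct $g,h,e_0,e_1,\ldots\in G$, and put
$$c_i=ge_i,\qquad d_i=hc_i,\qquad a_i=e_id_i,\qquad b_i=c_ia_i.$$
The successive base changes
$$(g,h,e_i),\quad(c_i,h,e_i),\quad(c_i,d_i,e_i),\quad(c_i,d_i,a_i),\quad(b_i,d_i,a_i)$$
show that $(a_i,b_i)$ realizes $p$. The pairs $(a_i,b_j)$ with $i\ne j$ have a common type $q$, as we can permute the $e_i$. So $q\to p$.

Next, build copies $(a_0^k,b_1^k)$ of $(a_0,b_1)$ on disjoint quadruples of generators. For $k\ne l$, the elements $a_0^k,b_1^l$ belong to a common free base. So $p\to q$.

By (A3) it remains to prove $p\ne q$. Let $\varphi(x,y)$ say that there is an 11-element set $W\ni x,y$ in which every element other than $x,y$ lies in at least two blocks contained in $W$. Consider
$$W=\{g,h,b_1\}\cup\{e_i,c_i,d_i,a_i:i=0,1\}.$$
These elements are distinct, by repeated use of $(*)$. The blocks $\{g,e_i,c_i\}$, $\{h,c_i,d_i\}$, $\{e_i,d_i,a_i\}$ for $i=0,1$, together with $\{c_1,a_1,b_1\}$, witness $\varphi(a_0,b_1)$.

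On the other hand, let $x,y\in G$, and let $w$ be the largest element of $W\setminus\{x,y\}$ for a proposed witness $W$. Neither $x$ nor $y$ is largest in any block. So $w$ is largest in every block of $W$ containing it, and there is at most one such block. Hence $\varphi\in q\setminus p$. ∎

This proves Theorem A.

## 4. Labelled forests

Let $\Gamma$ be $\mathbb Z/2\mathbb Z$ or the group $\mathbb Z_2$ of 2-adic integers. A *frame* has three possibly empty sorts: *points*, *nodes* and *arcs*. Unary functions assign to each arc $w$:

* source and target nodes $s(w),t(w)$;
* two arcs $Lw,Rw$, its *children*;
* two ordered pairs of points $X(w),Y(w)$, its *labels*.

Each node $v$ has a *level* $\lambda(v)\in\Gamma$, recorded by predicates for the cosets of the subgroups $2^k\Gamma$. We require the nodes and arcs to form a forest when directions are ignored, without loops or multiple edges. We also require
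$$s(Lw)=s(Rw)=t(w),\qquad Lw\ne Rw,\qquad \lambda(t(w))=\lambda(s(w))+1,$$
$$X(Lw)=X(w),\qquad Y(Rw)=Y(w).$$
These axioms are universal. Unions and intersections of substructures are substructures. We abbreviate "finitely generated" to "f.g.". The *components* of a frame are those of its forest, taken together with their labels.

The identity $(X(w),Y(w))=(X(Lw),Y(Rw))$ will play the role of the base change in Proposition 3.3.

A *left line* is a class of arcs under the equivalence relation "$L^mw=L^nw'$ for some $m,n$". *Right lines* are defined using $R$. Each line spans a subtree. It has two *slots*, filled by the constant value of $X$ for a left line and of $Y$ for a right line. We identify the lines of a substructure with the ambient lines that meet it. A line meeting two substructures meets their intersection.

**Lemma 4.1.**

(a) *A connected substructure meeting two distinct lines contains a bi-infinite geodesic that depends only on those lines.*

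(b) *If distinct arcs $u,w$ have a common source, it is determined by the left line of $u$ and the right line of $w$. Consequently, a simple path contains at most two arcs common to two given distinct lines.*

(c) *Let $S$ be a finite subtree. The forest of $\langle S\rangle$ is obtained by attaching to $S$ each arc of $(LS\cup RS)\setminus S$, followed by the full binary tree of its descendants, with no further identifications.*

*Proof.* Directed paths in a forest are geodesics, and a geodesic that leaves a subtree never returns. Together with $Lw\ne Rw$, this gives (c).

The rays $w,Lw,L^2w,\ldots$ in a left line have a common end, and similarly for right lines. Distinct lines have distinct ends. A substructure meeting a line contains a ray to its end, which gives (a).

In (b), the common source is the unique node on the geodesic between the two ends from which all arcs of that geodesic point away. If $w$ belongs to two distinct lines, one is left and one is right. Applying the first statement to $Lw,Rw$ shows that the lines determine $t(w)$. ∎

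Root a component $D$ at a node $v$. Call an arc *$v$-essential* unless it is a child of the arc preceding it on the geodesic from $v$. Let $e_v(D)$ be the number of $v$-essential arcs. Then $D$ is generated by $v$ and these arcs, and by (c), $e_v(D)$ is finite when $D$ is f.g. Thus a f.g. component has only finitely many subtrees that contain $v$ and are closed under children, and all of them are f.g.

Moving the root from $s(w)$ to $t(w)$ makes $Lw,Rw$ essential and changes nothing else, so
$$e_{t(w)}(D)=e_{s(w)}(D)+2.\tag{1}$$

For a f.g. frame $A$, let $c(A)$ be its number of components. The *degree* $\deg_A z$ of a point $z$ is the number of slots of lines of $A$ that it fills. Define
$$\delta(A)=3c(A)+\sum_{z\text{ a point of }A}(1-\deg_Az)\ \in\ \mathbb Z\cup\{-\infty\}.$$
Only generators can have degree 0, so the sum is defined. It is finite exactly when all degrees are finite and almost all equal 1, a condition inherited by f.g. substructures. By the discussion of essential arcs, a substructure of $A$ is f.g. if it has finitely many components and finitely many points of degree 0.

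**Lemma 4.2.** *Let $A,B$ be f.g. substructures of a frame.*

(a) *If $\delta(A\cup B)$ is finite, then $A\cap B$ is f.g. Whenever $A\cap B$ is f.g., we have the modular law*
$$\delta(A\cup B)+\delta(A\cap B)=\delta(A)+\delta(B),$$
*and the same identity for $c$.*

(b) *Suppose $A\subseteq B$, $\delta(A)$ is finite, and all new points have positive degree. Then*
$$\delta(B)-\delta(A)=3(c(B)-c(A))-\kappa,$$
*where $\kappa$ is at least the number of slots of new lines filled from $A$. Moreover, $\kappa=0$ exactly when the slots of new lines are filled by distinct new points.*

*Proof.* The components of $A\cap B$ correspond to the intersecting pairs of trees of $A$ and $B$. These pairs are the edges of a bipartite graph with $c(A)+c(B)$ vertices and $c(A\cup B)$ components. That graph is acyclic because the ambient graph is a forest. This gives the identity for $c$. Inclusion–exclusion on the slots filled by each point then gives it for $\delta$.

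A point of degree 0 in $A\cap B$ either has degree 0 in $A$ or $B$, or has degree at least 2 in $A\cup B$. This proves finite generation. Part (b) is immediate from the definition. ∎

Although $\delta$ is defined by an infinite sum, a finite part of the diagram controls it.

**Lemma 4.3.** *Let $A=\langle a\rangle$ for a finite tuple $a$, and let $m\ge\delta(A)$ be an integer. There is a quantifier-free $\psi$ true of $a$ such that $\delta(\langle a'\rangle)\le m$ for every realization $a'$ of $\psi$ in a frame. Moreover, if $\delta(\langle a'\rangle)=\delta(A)=m$, then $a\mapsto a'$ extends to an isomorphism, ignoring levels.*

*Proof.* For a finite set $\mathcal L$ of lines of $A$, let $Q$ consist of the points in $a$ and in the slots of $\mathcal L$. Then
$$\delta(A)\le 3c(A)+|Q|-2|\mathcal L|,\tag{2}$$
with equality exactly when the remaining slots are filled by distinct points outside $Q$. Choose $\mathcal L$ large enough that the right side is at most $m$.

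In each component $A_j$, choose a finite subtree $S_j$ containing the nodes and arcs of $a$ in $A_j$, and an arc of each line of $\mathcal L$ in $A_j$. Let $n$ be $2c(A)$ plus the total number of arcs of the $S_j$. Let $\psi$ record the equalities and inequalities among terms in $a$ up to a sufficiently large depth, so that for $a'\models\psi$:

* the partial structures $S_j\cup LS_j\cup RS_j$, their labels, and $Q$ are copied isomorphically, ignoring levels;
* the copies $S'_j$, enlarged by their descendants of depth at most $n$, are node-disjoint.

Put $A'=\langle a'\rangle$. By Lemma 4.1(c), the tree of $A_j$ is isomorphic to that of $\langle S'_j\rangle$, respecting $L,R$. These trees cover the forest of $A'$, but they may meet. Let $\mathcal L'$ be the set of lines of $A'$ arising from $\mathcal L$. Form a bipartite graph $\mathcal G$ on the indices $j$ and the set $\mathcal L'$, with one edge for each member of $\mathcal L$. It has no multiple edges.

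We claim that $\mathcal G$ is a forest. Suppose $j_1,\ell_1,\ldots,j_k,\ell_k$ is a cycle. For each $i$ choose arcs of $\ell_i$ in $S'_{j_i}$ and $S'_{j_{i+1}}$, and let $\gamma_i$ be the geodesic between their targets. It follows one ray of $\ell_i$ forwards and another backwards, so it lies in $\ell_i$ and has length greater than $n$. Join the $\gamma_i$ inside the $S'_j$ to form a closed walk. In a forest, a closed walk repeats every arc it uses. So every arc of $\gamma_1$ lies in some $S'_j$ or in another $\gamma_i$. By Lemma 4.1(b), $\gamma_1$ has length at most $n$, a contradiction.

Counting the components of $\mathcal G$ gives $c(A')\le c(A)+|\mathcal L'|-|\mathcal L|$. Applying (2) in $A'$, we get
$$\delta(A')\le3c(A')+|Q|-2|\mathcal L'|\le m-\bigl(c(A)-c(A')\bigr)\le m.$$
If $\delta(A')=\delta(A)=m$, then $c(A')=c(A)$, so the trees are disjoint. Also (2) is an equality in both frames, so the labels correspond. This gives the isomorphism. ∎

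## 5. The theories $T_\Gamma$

Let $\mathcal K$ be the class of frames all of whose f.g. substructures have $\delta\ge0$. By Lemma 4.3 it is universally axiomatizable. From now on $A,B,C,D,E,H,K$ denote f.g. frames.

For $A\subseteq M\in\mathcal K$, call $A$ *strong*, written $A\le M$, if $\delta(A)\le\delta(C)$ whenever $A\subseteq C\subseteq M$. For a finite tuple $a$, let $d(a)$ be the minimum of $\delta(C)$ over $C\subseteq M$ containing $a$. We use the same notation for f.g. substructures in place of tuples.

**Lemma 5.1.** *Let $M\in\mathcal K$.*

(a) *If $A\le M$ and $C\subseteq M$, then $A\cap C\le C$. The relation $\le$ is transitive, and finite intersections of strong substructures are strong.*

(b) *(Convexity.) If $A\le M$, each component of $M$ contains at most one component of $A$.*

(c) *Given $A\subseteq C\subseteq M$, only finitely many $C'$ minimize $\delta$ subject to $A\subseteq C'\subseteq C$.*

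(d) *Every finite tuple $a$ lies in a least strong substructure $\operatorname{cl}(a)$, and $\delta(\operatorname{cl}(a))=d(a)$.*

*Proof.* Part (a) follows from the modular law. For (b), adjoining a path between two components of $A$ would lower $\delta$, by Lemma 4.2(b).

(c) Let $a$ generate $A$. Call a line of $C$ *marked* if one of its slots contains an entry of $a$ or a point of degree at least 2 in $C$. There are finitely many marked lines.

Let $C'$ be a minimizer. Its points of degree 0 are entries of $a$, since any others could be deleted. Suppose a component of $C'$ contains no node or arc of $a$ and meets at most one marked line. Delete its nodes, its arcs, and the points in the slots of its unmarked lines. The result still contains $A$, and $\delta$ changes by at most $-3+2$, a contradiction.

By Lemma 4.1(a), every component of $C'$ therefore contains a node from a fixed finite set. There are only finitely many possible components through each such node.

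(d) Choose $C\ni a$ with $\delta(C)=d(a)$. Intersect the finitely many minimizers between $\langle a\rangle$ and $C$, all of which are strong. The result is a strong minimizer. It lies in every strong $B\ni a$, because $B\cap C$ is also a minimizer. ∎

Let $T_\Gamma$ consist of the axioms of $\mathcal K$ and the following schemes.

* **(E1)** Every node is the source of infinitely many arcs.
* **(E2)** For distinct arcs $u,u'$ with a common source, infinitely many $w$ satisfy $Lw=u$ and $Rw=u'$.
* **(E3)** Suppose a tuple $\bar z$ of distinct points forms a strong subset of $B\in\mathcal K$, and $B\models\psi(\bar z,\bar b)$ with $\psi$ quantifier-free. Then every tuple $\bar x$ of distinct points satisfies $\exists\bar y\,\psi(\bar x,\bar y)$.

Let $W_\gamma$ be the frame generated by one arc with source of level $\gamma$, in which all points have degree 1. On its f.g. substructures, $\delta$ equals $3c$ plus the number of points of degree 0. So $W_\gamma\in\mathcal K$ and $\delta(W_\gamma)=3$. Any single node, and any set of three points, is strong in $W_\gamma$.

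**Lemma 5.2.** *$T_\Gamma$ is consistent.*

*Proof.* Let $A\le B\in\mathcal K$ and $M\in\mathcal K$, with $M\cap B=A$. By convexity, each tree of $B$ is glued to $M$ along a subtree or not at all. So $M\cup B$ is a frame. For f.g. $M_0$ with $A\subseteq M_0\subseteq M$, Lemma 4.2(a) shows that $\delta(M_0\cup B)$ is finite. For $C\subseteq M_0\cup B$ it then gives
$$\delta(C)=\delta(C\cap M_0)+\delta(C\cap B)-\delta(C\cap A)\ge\delta(C\cap M_0)\ge0.$$
Thus $M\cup B\in\mathcal K$, and $M\le M\cup B$ if $M$ is f.g.

It follows that every existentially closed member of $\mathcal K$ satisfies (E3). For (E1), amalgamate $W_\gamma$ over its initial node. For (E2), take $A=\langle u,u'\rangle$, and form $B$ by adding a suitable arc $w$ with a new source. The only intermediate structures are $A$, $A\cup\{s(w)\}$ and $B$, with values $\delta(A)$, $\delta(A)+3$ and $\delta(A)$. So $B\in\mathcal K$ by the modular law, and $A\le B$. ∎

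**Proposition 5.3.** *In ω-saturated models $M,M'$ of $T_\Gamma$, the isomorphisms between strong substructures form a back-and-forth system. Hence they are elementary, and $T_\Gamma$ is complete.*

*Proof.* The empty map belongs to the system. Let $f:A\to A'$ belong to it.

**Step 1.** *If $A\le C\in\mathcal K$ and $\delta(C)=\delta(A)$, then $f$ extends to an embedding of $C$ in $M'$.* The image is automatically strong.

First consider the components of $C$ that contain a node of $A$. They are generated over $A$ by finitely many paths starting in $A$. So they are reached by finitely many steps, each adjoining a new arc $w$ such that either

1. $s(w)$ is already present, or
2. $Lw$ and $Rw$ are already present.

(If only $t(w)$ is present, first adjoin $Lw,Rw$.) By Lemma 4.2(b), such a step cannot increase $\delta$. Applied to a strong substructure, it therefore preserves $\delta$ and strongness. It suffices to treat one step.

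Since $A'$ has finitely many arcs at each node, (E1) or (E2) supplies a corresponding arc $w'\notin A'$. In case 1, convexity shows that $w$ and its descendants form a tree meeting the forest of $A$ only at $s(w)$. All its lines are new, and by Lemma 4.2(b) their slots contain distinct new points. In case 2, exactly $w$ and a new node $s(w)$ are added. The same descriptions apply to $w'$, and levels are determined. So $f$ extends.

We may now assume $C=A\cup B$, where $B$ is the union of the remaining components. Indeed, $C$ has no points of degree 0 outside $A$, as deleting one would lower $\delta$. The intersection $A\cap B$ is a finite set of points $\bar z\le B$. Apply (E3) to the amalgam of $n$ copies of $B$ over $\bar z$. Any finite part of the diagram of $B$ then has $n$ realizations over $f(\bar z)$ that are otherwise disjoint. For large $n$, one of them avoids any given finite subset of $A'\setminus f(\bar z)$. Saturation completes Step 1.

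**Step 2.** *Some point $z\in M'$ satisfies $d(A'z)>\delta(A')$.*

A point fails this condition exactly when it lies in some $C\supseteq A'$ with $\delta(C)=\delta(A')$. Such a $C$ is strong. By Lemma 4.3, these points form a union of $A'$-definable sets, on each of which $C$ can be chosen with a bounded number of generators, hence of components. By saturation it suffices to find, for each $m\ge4$, a point lying in no strong substructure with fewer than $m$ components.

Take copies $\langle w_i\rangle$ of $W_0$ for $i\in\mathbb Z/m\mathbb Z$. Form $B_m$ by identifying points so that
$$(X(w_i),Y(w_i))=(z_i,z_{i+1},z_{i+2},z_{i+3}).$$
Each $z_i$ has degree 4, so $\delta(B_m)=0$.

Suppose $B\subseteq B_m$ contains exactly $j$ of the $z_i$. Let $I$ be the set of $i$ for which a single component of $B$ meets both lines through $w_i$. Each such component contributes $3-4$ to $\delta(B)-j$, and every other component contributes at least $3-2$. Thus $\delta(B)\ge j-|I|$. Since $z_i,z_{i+1}\in B$ for $i\in I$, we get $\delta(B)\ge0$, strictly so if $j>0$ and $|I|<m$.

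Hence $B_m\in\mathcal K$. By Step 1 over $\emptyset$, we may assume $B_m\le M'$. If $z_0\in C\le M'$, then $B=C\cap B_m$ is strong and $\delta(B)=0$. So $c(B)\ge m$, and convexity gives $c(C)\ge m$.

**Step 3.** *The map $f$ extends to any given element.*

Let $z\in M$ be a point. If $d(Az)=\delta(A)$, apply Step 1 to $\operatorname{cl}(Az)$. Otherwise $A\cup\{z\}$ is strong, and we send $z$ to a point given by Step 2.

For an arc $w$, first add its four label points to $A$. Adjoining $w$ then either creates no new component, or creates one with four new slots filled from $A$. Thus $\delta(\langle A,w\rangle)\le\delta(A)$, and Step 1 applies. Finally, every node is the source of an arc. ∎

We now work in the monster model of $T_\Gamma$. The set $\operatorname{cl}(a)$ is countable and invariant over $a$, so $\operatorname{cl}(a)\subseteq\operatorname{acl}(a)$. Call a set *closed* if it contains the closures of its finite tuples. Elementary submodels are closed.

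**Lemma 5.4.** *Let $Z$ be closed.*

(a) *If $C$ is strong, then $C\cap Z$ is f.g. and strong.*

(b) *Every finite tuple $b$ lies in a strong $C$ such that $C\cup A$ is strong for all strong $A$ with $C\cap Z\subseteq A\subseteq Z$.*

*Proof.* (a) $C\cap Z$ is the directed union of the strong structures $C\cap A$, for strong $A\subseteq Z$. On this family $\delta$ is nondecreasing and bounded by $\delta(C)$. By Lemma 5.1(c), only finitely many members lie above one with maximal $\delta$. So the family has a largest member.

(b) Choose a strong $A_0\subseteq Z$ minimizing $d(A_0b)-\delta(A_0)$, and let $C=\operatorname{cl}(A_0b)$. For $A$ as stated,
$$\delta(C\cup A)-\delta(A)=\delta(C)-\delta(C\cap A)\le\delta(C)-\delta(A_0)\le d(Ab)-\delta(A).$$
So $\delta(C\cup A)=d(Ab)$, and $C\cup A$ is strong. ∎

**Corollary 5.5.** *$T_\Gamma$ is superstable, and it is ω-stable when $\Gamma=\mathbb Z/2\mathbb Z$.*

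*Proof.* Let $Z$ be a model and take $C$ as in Lemma 5.4(b). By Proposition 5.3, $\operatorname{tp}(b/Z)$ is determined by the f.g. structure $C\cap Z$ and the isomorphism type of $(C,b)$ over it. Ignoring levels, Lemma 4.3 leaves countably many isomorphism types of members of $\mathcal K$ with named finite generating tuples. The levels depend on finitely many elements of $\Gamma$. So there are at most $|Z|+|\Gamma|$ types over $Z$. ∎

## 6. Proofs of Theorems B and C

### Failure for pairs of points

**Proposition 6.1.** *Let $x,y$ be pairs of point variables. Let $\varphi(x;y)$ say that $x=X(u)$ and $y=Y(w)$ for distinct arcs $u,w$ with a common source of even level. Then $\varphi$ is not a Boolean combination of equations.*

*Proof.* Step 2 above gives a strong set of three points, over which Step 1 embeds $W_\gamma$ strongly. So there is a strong node $v$ of any level $\gamma$.

Let $u\ne w$ be arcs with source $v$. By the analysis of case 1 in Step 1, $D=\langle u,w\rangle$ is strong, its points have degree 1, and its isomorphism type depends only on $\gamma$. In particular all its nodes are strong. Put
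$$p_\gamma=\operatorname{tp}(X(u);Y(w)).$$

Take distinct arcs $w_i$, $i<\omega$, with source $v$. For $i\ne j$, the pair $(X(w_i),Y(w_j))$ realizes $p_\gamma$. The diagonal pair
$$(X(w_i),Y(w_i))=(X(Lw_i),Y(Rw_i))$$
realizes $p_{\gamma+1}$. Hence $p_\gamma\to p_{\gamma+1}$.

By (A3), it suffices to show that $\varphi\in p_\gamma$ only for even $\gamma$. Suppose $u'\ne w'$ have a common source, $X(u')=X(u)$ and $Y(w')=Y(w)$. Apply Lemma 4.2(b) to $D\cup\langle u',w'\rangle$. If a new component appears, $\delta$ changes by at most $3-4$, contradicting strongness. So none appears, and no new line can have a slot filled from $D$. Thus the left line of $u'$ and the right line of $w'$ are lines of $D$. Since all degrees in $D$ are 1, they are the corresponding lines of $u$ and $w$. By Lemma 4.1(b), $s(u')=v$. ∎

### A description of all arrows

**Lemma 6.2.** *Suppose $p\to q$. There are $(a,b)\models p$, strong substructures $A\ni a$ and $K\ni b$ with $\operatorname{cl}(ab)=A\cup K$, and an automorphism $\sigma$ fixing $A\cap K$ pointwise, such that $(\sigma(a),b)\models q$.*

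*Proof.* Take an indiscernible sequence $(a_i,b_i)_{i<\omega_1}$ witnessing the arrow. By stability it is an indiscernible set. With $b=b_0$, we have $(a_0,b)\models q$ and $(a_i,b)\models p$ for $i\ge1$. Recall that an infinite set indiscernible over some parameters is indiscernible over their algebraic closure.

For $i\ge1$ put $C_i=\operatorname{cl}(a_ib)$, and let $K=C_1\cap C_2$. The set $(a_i)_{i\ge2}$ is indiscernible over $\operatorname{acl}(a_1b)\supseteq K$. So $K\subseteq\operatorname{acl}(a_jb)$ for every $j\ge1$. Thus $(a_i)_{i\ge1}$ is indiscernible over $K$ after omitting any one term, and hence is itself indiscernible over $K$. Consequently $C_i\cap C_j=K$ for all distinct $i,j\ge1$.

Let $Z$ be the least closed set containing all $a_i$ with $i\ge1$. Lemma 5.4(b) gives a countable $C^*$ with $C_i\subseteq C^*\cup Z$ for all $i\ge1$. The uncountably many sets $C_i\setminus K$ are disjoint, so one of them misses $C^*$. Fix such an $i$, and put $a=a_i$ and $A=C_i\cap Z$. Then $A$ is strong and $C_i=A\cup K$.

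The f.g. structure $A\cap K$ lies in $\operatorname{acl}(a_j:j\in J)$ for some finite set $J$ of nonzero indices. By indiscernibility over $K$, we may assume $i\notin J$. Then $a_i$ and $a_0$ have the same type over $A\cap K$, which gives $\sigma$. ∎

For such an arrow, write
$$C=A\cup K,\quad E=A\cap K,\quad H=\sigma A\cup K,\quad E'=\sigma A\cap K,\quad a'=\sigma(a),\quad C'=\operatorname{cl}(a'b).$$
The structures $E\subseteq E'$ are strong. By the modular law,
$$d(a'b)\le\delta(H)=d(ab)-\bigl(\delta(E')-\delta(E)\bigr)\le d(ab).\tag{3}$$
Call the arrow *tight* if $d(a'b)=d(ab)$. For a tight arrow:

* **(T1)** $H$ is strong, $C'\subseteq H$, $\delta(C')=\delta(H)$ and $\delta(E')=\delta(E)$.
* **(T2)** If $p\ne q$, then $E'\ne E$.

Statement (T1) follows from (3). For (T2), if $E'=E$ then $\sigma|_A\cup\mathrm{id}_K$ is an isomorphism between the strong structures $C$ and $H$. It sends $ab$ to $a'b$, so $p=q$.

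### One point variable

**Proposition 6.3.** *If $x$ is a single point variable, every $\varphi(x;y)$ is a Boolean combination of equations.*

*Proof.* For strong $B\subseteq D$ with $\delta(B)=\delta(D)$, let $[B,D]$ be the set of intermediate f.g. structures with that value of $\delta$. It is finite by Lemma 5.1(c), and closed under union and intersection by the modular law. Let $\|D/B\|$ be the length of this distributive lattice. This length is additive in towers, and positive if $B\ne D$.

If $A,K$ are strong and $\delta(A\cup K)=\delta(K)$, the modular law shows that intersection with $A$ is an isomorphism $[K,A\cup K]\to[A\cap K,A]$. Thus
$$\|(A\cup K)/K\|=\|A/(A\cap K)\|.\tag{4}$$

Fix $b$, let $B=\operatorname{cl}(b)$, and for a point $a$ define
$$r(\operatorname{tp}(a/b))=\begin{cases}\|\operatorname{cl}(ab)/B\|&\text{if }d(ab)=d(b),\\ \infty&\text{otherwise.}\end{cases}$$
We check the three conditions of Lemma 2.1.

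1. If $d(ab)>d(b)$, then $B\cup\{a\}$ is strong and $a$ is a new point of degree 0. By Proposition 5.3 this determines a single type.

2. Suppose $d(ab)=d(b)$. Let $b^*\supseteq b$ generate $B$, and let $ab^*e$ generate $\operatorname{cl}(ab)$. Take $\psi$ from Lemma 4.3, with $m=\delta(B)$. Any realization $\tilde ab^*\tilde e$ of $\psi$ generates an extension of $B$ with $\delta\le\delta(B)$, hence with equality. This extension is strong and, ignoring levels, isomorphic over $B$ to $\operatorname{cl}(ab)$. Since $\delta$ ignores levels, it equals $\operatorname{cl}(\tilde ab)$ and gives the same value of $r$. So the preimage of $r^{-1}(k)$ in $S_x(b^*)$ is open. The restriction map to $S_x(b)$ is a closed surjection, so $r^{-1}(k)$ is open.

3. Let $p\to q$ with $p\ne q$ and $r(p)<\infty$. By (3), $d(b)\le d(a'b)\le d(ab)=d(b)$, so the arrow is tight. The strong structures $B\subseteq K\subseteq C$ have the same $\delta$. Using (T1), (4) and (T2),
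$$\begin{aligned}r(q)\le\|H/B\|&=\|K/B\|+\|\sigma A/E'\|\\&=\|K/B\|+\|A/E\|-\|E'/E\|\\&=r(p)-\|E'/E\|<r(p).\end{aligned}$$

The proposition now follows from Lemma 2.1. ∎

### Absence of cycles

**Proposition 6.4.** *If $\Gamma=\mathbb Z_2$, then $T_\Gamma$ is indiscernibly acyclic.*

*Proof.* For a strong $D$, choose a node $v_j$ in each component $D_j$, and put
$$\rho(D)=\sum_j\bigl(e_{v_j}(D_j)-2\lambda(v_j)\bigr)\in\mathbb Z_2.$$
By (1), this does not depend on the chosen nodes. It has two further properties.

* **(R1)** If $D$, $D'$ and $D\cup D'$ are strong, then $\rho(D\cup D')+\rho(D\cap D')=\rho(D)+\rho(D')$. Indeed, if an ambient tree meets both $D$ and $D'$, convexity of their union shows that they share a node in it. Count essential arcs from that node.
* **(R2)** If $D\subsetneq D'$ are strong and have the same $\delta$ and the same $c$, then $\rho(D')-\rho(D)$ is a positive integer. Indeed, their components correspond by convexity, so we can root them all in $D$. Their forests differ, since adding only points raises $\delta$. Hence $D'$ has an additional essential arc.

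Consider a cycle of types. By (3), all its arrows are tight. For each arrow, convexity and the modular law give
$$c(C')\le c(H)=c(C)-\bigl(c(E')-c(E)\bigr)\le c(C).$$
The isomorphism type of $\operatorname{cl}(ab)$ depends only on $\operatorname{tp}(ab)$, so going around the cycle forces $c(C')=c(H)$ and $c(E')=c(E)$. By (R1),
$$\rho(C)-\rho(C')=\bigl(\rho(E')-\rho(E)\bigr)+\bigl(\rho(H)-\rho(C')\bigr).$$
By (T1), (T2) and (R2), this is a nonnegative integer, and it is positive unless the arrow is a loop. The sum of these integers around the cycle is zero in $\mathbb Z_2$. Since $\mathbb Z$ embeds in $\mathbb Z_2$, every arrow of the cycle is a loop. ∎

**Proof of Theorems B and C.** Let $T_\Gamma^{\mathrm{pt}}$ be the one-sorted theory of the set of points, with a predicate for every relation on it that is $\emptyset$-definable in $T_\Gamma$. Its definable relations, types, equations and arrows are exactly those of $T_\Gamma$ in point variables.

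It is 1-equational by Proposition 6.3, and not 2-equational by Proposition 6.1. For $\Gamma=\mathbb Z/2\mathbb Z$ it is ω-stable by Corollary 5.5, which proves Theorem B. For $\Gamma=\mathbb Z_2$ it is superstable by the same corollary and indiscernibly acyclic by Proposition 6.4, which proves Theorem C. ∎

## References

[BC] S. Barbina and E. Casanovas, *The elementary theory of free Steiner triple systems*, arXiv:2411.13723.

[CM] A. Chernikov and A. Mennen, *Semi-equational theories*, arXiv:2204.13790.

[E] D. M. Evans, *Trivial stable structures with non-trivial reducts*, J. London Math. Soc. 72 (2005).

[H] E. Hrushovski, *A new strongly minimal set*, Ann. Pure Appl. Logic 62 (1993).

[HP] T. Hyttinen and G. Paolini, *First-order model theory of free projective planes*, arXiv:1811.03351.

[HS] E. Hrushovski and G. Srour, *On stable non-equational theories*, unpublished notes, 1989.

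[J] M. Junker, *A note on equational theories*, J. Symbolic Logic 65 (2000).

[JL] M. Junker and D. Lascar, *The indiscernible topology: a mock Zariski topology*, J. Math. Log. 1 (2001).

[MS] I. Müller and R. Sklinos, *Nonequational stable groups*, arXiv:1703.04169.

[MZ] A. Martin-Pizarro and M. Ziegler, *Trois couleurs: a new non-equational theory*, arXiv:1905.08294.

[PS] A. Pillay and G. Srour, *Closed sets and chain conditions in stable theories*, J. Symbolic Logic 49 (1984).

[S] Z. Sela, *Free and hyperbolic groups are not equational*, preprint, 2012.
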